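# Geodesic equivalence and integrability from one bordered determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Topalov proved that two metrics with the same unparametrized geodesics on an $n$-manifold yield $n$ commuting quadratic integrals of the geodesic flow. We give a one-page proof starting from the definition. The integrals are the coefficients of the determinant of one symmetric $(n+1)\times(n+1)$ matrix pencil, and they commute by the resolvent identity for that pencil. The proof works in every signature and needs no assumption on eigenvalues.

## 1. The theorem

Let $g,\bar g$ be smooth metrics on an $n$-manifold $M$. They are *geodesically equivalent* if they have the same geodesics as unparametrized curves. We identify velocities $\xi$ with momenta $p=g\xi$, and use the canonical Poisson bracket on $T^*M$. The geodesic flow of $g$ has Hamiltonian $H=\frac12 g(\xi,\xi)$.

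Write $E$ for the identity matrix, and put

$$
G=g^{-1}\bar g,\qquad \rho=|\det G|^{\frac1{n+1}},\qquad
\det(G-\mu E)=\sum_{i=0}^n c_i\mu^{n-i},\qquad S_k=\sum_{i=0}^k c_iG^{k-i}.
$$

**Theorem** (Matveev–Topalov [1], [2, Theorem 1]). *If $g$ and $\bar g$ are geodesically equivalent, then the functions*

$$
I_k=\rho^{-(k+2)}\,\bar g(S_k\xi,\xi),\qquad k=0,\dots,n-1,
$$

*are integrals of the geodesic flow of $g$ and commute pairwise.*

For Riemannian metrics, $\rho^{-(k+2)}=(\det g/\det\bar g)^{(k+2)/(n+1)}$, so these are exactly the functions of [2]. We allow both metrics to have any signature.

## 2. Known proofs, and what is new

The integral $I_0$ is due to Painlevé (see [3]). The known proofs of the full theorem follow four routes.

1. **Normal forms.** The original proof [1, 2] obtains conservation from a trajectorial diffeomorphism. For commutativity, it uses Levi-Civita's normal form [3] on a dense open set and expresses the $I_k$ through classical commuting integrals.

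2. **Bi-Hamiltonian geometry.** The tensor $L=\rho G^{-1}$ satisfies Sinjukov's equation $\nabla_kL_{ij}=\lambda_ig_{jk}+\lambda_jg_{ik}$ [4]. One shows that its Nijenhuis torsion vanishes, lifts it to a second compatible Poisson structure on $T^*M$, and verifies a recursion relation for the integrals. See Ibort–Magri–Marmo [5], Crampin–Sarlet–Thompson [6] and Bolsinov–Matveev [7].

3. **Families of metrics.** One constructs further geodesically equivalent metrics from $g$ and $\bar g$, proves a conservation statement for each, and compares the resulting Poisson brackets. See Topalov [8]. For a short version using projectively invariant calculus, see Calderbank–Eastwood–Matveev–Neusser [9, §5] in the Kähler setting and Frost [10, Theorem 8.15].

4. **Direct tensor calculation.** One differentiates both factors of $\det(tE-L)\,(tE-L)^{-1}$ using Sinjukov's equation, and cancels the resulting terms against each other. Calculations of this kind appear in Schumm [11].

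The extension to arbitrary signature is due to Bolsinov–Matveev and, independently, Topalov (see [12, §2.1]).

**What is new** here is the proof. We place $\xi$ as a border around the matrix $tg^{-1}-\rho\bar g^{-1}$. The derivatives of the bordered matrix with respect to positions and momenta then have the same form, given in (4) below. Each partial derivative of its determinant is therefore a single term, and the bracket vanishes in one line.

The proof needs no normal form, Nijenhuis tensor, second Poisson structure or auxiliary metric. Unlike route 4, it never separates the determinant from the inverse, so there are no cross terms to cancel. Conservation needs no separate argument. I have not found this proof in the literature.

Several ingredients are old. Step 2 rederives, at one point, the classical Levi-Civita–Weyl relation between the two connections and Sinjukov's equation. Bordered determinants are classical in the geometry of quadrics. The idea of obtaining commuting integrals as spectral invariants of rank-two perturbations is Moser's [13]. I was also guided by a related cancellation, for traces of powers of a projected conformal Killing–Yano tensor, due to Krtouš, Kubizňák, Page and Vasudevan [14].

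## 3. Proof

Work in canonical coordinates $(x,p)$, so that $\xi=g^{-1}p$. Put

$$
I(t)=\sum_{k=0}^{n-1}I_kt^k,\qquad
N(t)=\begin{pmatrix}tg^{-1}-\rho\,\bar g^{-1}&\xi\\ \xi^{T}&0\end{pmatrix},\qquad
J=\begin{pmatrix}g^{-1}&0\\0&0\end{pmatrix}.
$$

The matrix $N(t)$ is symmetric, and $N(s)-N(t)=(s-t)J$.

### Step 1. $I(t)$ is a determinant

Let $A$ be the upper left block of $N(t)$. Expanding along the border gives $\det N(t)=-\xi^T\operatorname{adj}(A)\,\xi$, where $\operatorname{adj}$ is the adjugate. For $t\ne0$ we have $A=t\,(G-\mu E)\,\bar g^{-1}$ with $\mu=\rho/t$. Comparing powers of $\mu$ in $(G-\mu E)\operatorname{adj}(G-\mu E)=\det(G-\mu E)E$ gives the standard formula $\operatorname{adj}(G-\mu E)=-\sum_kS_k\mu^{n-1-k}$. Hence

$$
\det N(t)=\frac{t^{n-1}}{\det\bar g}\sum_{k=0}^{n-1}\mu^{n-1-k}\,\xi^T\bar gS_k\xi
=\pm\frac{I(t)}{\det g},\tag{1}
$$

where $\pm$ is the sign of $\det G$. The coefficient of $t^{n-1}$ in $\det N(t)$ is $-\xi^T\operatorname{adj}(g^{-1})\,\xi=-2H/\det g$. Thus $I_{n-1}=\mp2H$, and it suffices to prove that the $I_k$ commute.

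### Step 2. The derivatives of $N(t)$

Fix $x_0\in M$ and choose coordinates in which the first derivatives of $g$ vanish at $x_0$. From now on, everything is evaluated at $x_0$. Let $e_1,\dots,e_n$ be the standard basis vectors.

A $g$-geodesic with velocity $v$ has zero coordinate acceleration at $x_0$. It is also a reparametrized $\bar g$-geodesic, so $\bar\Gamma(v,v)$ is a multiple of $v$, where $\bar\Gamma$ denotes the Christoffel symbols of $\bar g$. In particular, the quadratic form $\bar\Gamma^1(v,v)$ vanishes when $v^1=0$, so it equals $2\varphi(v)v^1$ for a linear form $\varphi$. Therefore $\bar\Gamma(v,v)=2\varphi(v)v$ for $v^1\neq0$, and by continuity for all $v$. That is,

$$
\bar\Gamma^k_{ij}=\varphi_i\delta^k_j+\varphi_j\delta^k_i.\tag{2}
$$

Substitute (2) into the standard identities

$$
\partial_i\bar g^{kl}=-\bar\Gamma^k_{ij}\bar g^{jl}-\bar\Gamma^l_{ij}\bar g^{kj},\qquad
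\partial_i\log|\det\bar g|=2\bar\Gamma^j_{ij}.
$$

With $a=\rho\,\bar g^{-1}\varphi$, they become

$$
\rho\,\partial_i\bar g^{-1}=-2\varphi_i\rho\,\bar g^{-1}-ae_i^T-e_ia^T,\qquad
\partial_i\rho=2\varphi_i\rho.\tag{3}
$$

Hence $\partial_i(-\rho\bar g^{-1})=ae_i^T+e_ia^T$. Regard $a$ and the $e_i$ as vectors in $\mathbb R^{n+1}$ with last entry $0$, and let $b=(0,\dots,0,1)^T$. Then

$$
\frac{\partial N(t)}{\partial x^i}=a\,e_i^T+e_i\,a^T,\qquad
\frac{\partial N(t)}{\partial p_i}=b\,(Je_i)^T+(Je_i)\,b^T.\tag{4}
$$

### Step 3. The bracket

Fix $p$ with $H(x_0,p)\neq0$. By Step 1, the inverse $R_t=N(t)^{-1}$ exists for all but finitely many $t$. Apply Jacobi's formula $d\det N=\det N\cdot\operatorname{tr}(N^{-1}dN)$ to (1). Since $d\det g=0$ at $x_0$, formula (4) gives

$$
\frac{\partial I(t)}{\partial x^i}=2I(t)\,a^TR_te_i,\qquad
\frac{\partial I(t)}{\partial p_i}=2I(t)\,e_i^TJR_tb.
$$

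Since $\sum_{i=1}^ne_ie_i^TJ=J$, it follows that

$$
\{I(s),I(t)\}=4I(s)I(t)\;a^T\bigl(R_sJR_t-R_tJR_s\bigr)b.
$$

This is zero, because for $s\ne t$ the matrix

$$
R_sJR_t=R_s\,\frac{N(s)-N(t)}{s-t}\,R_t=\frac{R_t-R_s}{s-t}
$$

is unchanged when $s$ and $t$ are interchanged.

So the polynomial $\sum_{j,k}\{I_j,I_k\}s^jt^k$ vanishes for all $s,t$ outside a finite set, and every $\{I_j,I_k\}$ vanishes at $(x_0,p)$. The point $x_0$ was arbitrary and the set $H\ne0$ is dense, so $\{I_j,I_k\}=0$ on all of $T^*M$. $\blacksquare$

**Remark (independence).** Independence is not part of the theorem, but it can be read off in the usual way. We have $\partial I_k/\partial\xi=2\rho^{-(k+2)}\bar gS_k\xi$, and $S_k$ is $(-1)^nG^k$ plus lower powers of $G$. So the $dI_k$ are independent wherever $\xi,G\xi,\dots,G^{n-1}\xi$ are. If $G(x)$ has $n$ distinct eigenvalues, this holds for almost every $\xi\in T_xM$. The flow is therefore Liouville integrable over the set of such points $x$.

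## Appendix. Trajectorial diffeomorphisms

The original proof uses a general result on trajectorial diffeomorphisms [2, Theorem 3]. We did not need it, but it has independent interest, so we record a short proof. The invariance argument is that of [2]. Exterior powers replace the construction of an adapted basis.

Consider two Hamiltonian systems with $n$ degrees of freedom, given by $\iota_v\omega=-dH$ and $\iota_{\bar v}\bar\omega=-d\bar H$, with regular energy levels $Q$ and $\bar Q$. Let $\Phi$ be a diffeomorphism between neighbourhoods of these levels that maps $Q$ onto $\bar Q$ and takes trajectories on $Q$ to trajectories. At points of $Q$ we then have $\Phi_*v=a_1\bar v$ and $\Phi^*d\bar H=a_2\,dH$ for some functions $a_1,a_2$. Put

$$
\alpha=a_1a_2,\qquad \Omega_t=\Phi^*\bar\omega-t\omega,\qquad
\Delta(t)=\operatorname{Pf}\Omega_t/\operatorname{Pf}\omega.
$$

**Proposition.** *On $Q$, the quotient $P(t)=\Delta(t)/(t-\alpha)$ is a polynomial in $t$ whose coefficients are integrals of $v$.*

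*Proof.* At points of $Q$ we have $\iota_v\Omega_t=(t-\alpha)\,dH$. Contracting $\Omega_t^n=\Delta(t)\,\omega^n$ with $v$ gives

$$
dH\wedge\bigl((t-\alpha)\,\Omega_t^{n-1}+\Delta(t)\,\omega^{n-1}\bigr)=0.
$$

So the form in parentheses restricts to zero on $Q$. The form $\omega^{n-1}|_Q$ vanishes nowhere, so $\Delta(\alpha)=0$. Thus $P$ is a polynomial, and

$$
\Omega_t^{n-1}|_Q=-P(t)\,\omega^{n-1}|_Q.
$$

Both $\Omega_t|_Q$ and $\omega|_Q$ are closed and annihilated by $\iota_v$. By Cartan's formula the flow of $v$ preserves them, and hence preserves $P(t)$. $\blacksquare$
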